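# When Is the $k$-Median LP Tight on Points Without Clusters?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard linear programming relaxation of the $k$-median problem is known to have an integral optimum when the input consists of separated random clusters. Awasthi et al. observed in experiments that this persists when there are no clusters at all, and Bandeira asked whether the relaxation is tight for such inputs. We show that the answer depends on the distribution.

In general the relaxation is not tight. For a single standard Gaussian in dimension $d\ge3$ and $k\ge4$ centers, the integrality gap is almost surely bounded away from one. For $d,k\ge2$ and distributions with a unique nondegenerate optimum, the relaxation fails with probability bounded away from zero. This includes Gaussian mixtures with arbitrarily large separation.

Nevertheless, the observed phenomenon is real. For $n$ uniform points in a disk and $k=2$, we prove that with probability tending to one the relaxation has a unique optimal solution and that this solution is integral.

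## 1 Introduction

The $k$-median problem is one of the basic formulations of clustering. Given a set $X\subset\mathbb R^d$ of $n$ points, it asks for $k$ centers among them that minimize the average distance to the closest center:
$$\mathrm{OPT}=\min_{S\subseteq X,\ |S|=k}\ \frac1n\sum_{x\in X}\operatorname{dist}(x,S).$$
The problem is NP-hard already in the plane [MS84]. Its standard relaxation is
$$\mathrm{LP}=\min\Big\{\frac1n\sum_{x,p\in X}z_{xp}|x-p|\ :\ \sum_p z_{xp}=1,\ \ 0\le z_{xp}\le y_p\le1,\ \ \sum_p y_p=k\Big\}.$$
We call it *tight* if $\mathrm{LP}=\mathrm{OPT}$. This always holds for $k=1$ and for $d=1$.

Nellore and Ward [NW15], Awasthi et al. [ABC+15], and Del Pia and Ma [DM23] give conditions for tightness when the points are drawn from $k$ disjoint balls. Their proofs build a dual solution around the planted clusters. However, Awasthi et al. report that in experiments the relaxation stays integral even for points from a single isotropic distribution, where nothing is planted. Bandeira [B15, Open Problem 9.3] asks whether it is tight for random point clouds without community structure. Del Pia and Ma raise the question for mixtures and write:

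> *[T]here is no theoretical understanding of the performance of LP relaxations under these more general models of data, where certain overlaps are allowed.*

We answer these questions with two negative results and a positive one. Throughout, $X$ consists of $n$ independent samples from a distribution $\mu$, and $\mu$, $d$ and $k$ are fixed as $n\to\infty$. We write $\Phi(S)=\int\operatorname{dist}(x,S)\,d\mu(x)$ for the population cost. The first result applies in particular to a single standard Gaussian.

**Theorem 1.** *Let $d\ge3$ and $k\ge4$. Let $\mu$ have finite mean and an everywhere positive, rotation-invariant density. Then there is $\gamma>0$ such that almost surely $\mathrm{OPT}\ge(1+\gamma)\mathrm{LP}$ for all large $n$.*

The proof exploits symmetry, so one might hope that a unique, stable optimum restores tightness. It does not.

**Theorem 2.** *Let $d,k\ge2$, and let $\mu$ have finite mean and a bounded density. Assume the following.*

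1. *Up to order, $\Phi$ has a unique minimizer $c=(c_1,\dots,c_k)$, and $\Phi$ is twice differentiable at $c$ with positive definite Hessian.*
2. *The density is bounded away from zero near every $c_i$, and near some point $x_0$ with $|x_0-c_1|=|x_0-c_2|<|x_0-c_i|$ for all $i\ge3$.*

*Then $\liminf_{n\to\infty}\Pr[\mathrm{LP}<\mathrm{OPT}]>0$.*

The obstruction is local. With constant probability, two neighboring centers each have two almost equally good candidates in the sample, and opening all four by one half is profitable. Our main result is that a distribution without clusters can avoid both obstructions.

**Theorem 3.** *Let $\mu$ be uniform on the unit disk and let $k=2$. With probability $1-o(1)$, the relaxation has a unique optimal solution, and this solution is integral.*

Morally, the absence of clusters helps. The disk has a whole circle of optimal solutions, so the sample has many chances to fit one of them. The best pair of sample points fits up to an error of about $n^{-7/13}$. This is much less than the typical spacing $n^{-1/2}$, so the chosen centers have no nearby competitors. The difficulty is that the dual solution must be accurate to within less than $1/n$, whereas the sampling noise in the objective has order $n^{-1/2}$.

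**Additional related work.** Ahn et al. [ACCF88] analyze the relaxation for uniform points in the plane when $k\to\infty$ and $k=o(n/\log n)$, and show that its value is within $0.3$ percent of the optimum. Del Pia and Ma [DM23] show that exact recovery can fail even for disjoint balls. Blanco et al. [BLM25] study tightness for ordered median objectives, and Byrka et al. [BGH+26] give recent worst-case rounding results. We know of no earlier proof of tightness with high probability for a single distribution with full-dimensional convex support and $d,k\ge2$.

Our certificate is a normalized form of the contribution function used in [ABC+15, DM23]. The expansion in the proof of Theorem 2 follows Pollard [P82]. Separating the best solution from the second best is in the spirit of the winner gap of Beier and Vöcking [BV06], and Lemma 8 uses Lubell's random chains [L66].

## 2 Lower Bounds for the Relaxation

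We first fix notation and two standard tools. We write $P_nf$ for the average of $f$ over $X$, $\mu f$ for its mean, $\Phi_n(S)=P_n\operatorname{dist}(x,S)$, and $h=\sqrt{\log n/n}$. The symbol $\lesssim$ hides constants.

Semialgebraic sets of bounded description complexity have bounded VC dimension. Hence, with probability $1-o(1)$, all such sets $A$ and all such uniformly bounded functions $f$ satisfy
$$|P_nA-\mu A|\lesssim h\sqrt{\mu A}+h^2,\qquad |P_nf-\mu f|\lesssim h\sqrt{\mu|f|}+h^2.\tag{1}$$
The first bound is the relative Vapnik–Chervonenkis inequality [BBL05, Theorem 5.1]. The second follows by integrating over level sets. Moreover, $\sup_f|P_nf-\mu f|$ is $O_P(n^{-1/2})$ and tends to zero almost surely.

The second tool is *consistency* (cf. [P81]). Almost surely, $\liminf\mathrm{OPT}\ge\min\Phi$, and all limit points of center sets with $\Phi_n\le\min\Phi+o(1)$ minimize $\Phi$. To see this, apply the uniform law of large numbers to $\min\{M,\operatorname{dist}(x,S)\}$, let the centers converge in $\mathbb R^d\cup\{\infty\}$, and let $M\to\infty$. A minimizer of $\Phi$ has $k$ distinct centers, because $\mu$ has a density.

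For a given $y$, each point $x$ is served by the closest unit of $y$-mass. Its cost is a convex function of $y$.

*Proof of Theorem 1.* Let $S$ minimize $\Phi$. For a unit vector $u$, let $h_1(u)\ge h_2(u)$ be the two largest values of $\langle s,u\rangle$ over $s\in S$, and let $m=\min_u h_1(u)$. We claim that $\max_u h_2(u)>m$.

Otherwise the open caps $\{u:\langle s,u\rangle>m\}$, $s\in S$, are disjoint, while the closed caps $\{u:\langle s,u\rangle\ge m\}$ cover the sphere. There are three cases.

- If $m<0$, every open cap contains more than half of the sphere. This is impossible.
- If $m=0$, at least three open caps are hemispheres. This is also impossible.
- If $m>0$, two closed caps share at most one point, since otherwise their interiors would meet. Some cap has an interior, and its boundary is infinite because $d\ge3$. But each of its boundary points lies in another closed cap, a contradiction.

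So there are $u,u'$ with $h_2(u')>h_1(u)$. Since $|tu-s|=t-\langle s,u\rangle+O(1/t)$, for large $t$ two points of $S$ are closer to $tu'$ than any point of $S$ is to $tu$. Let $g$ be a rotation with $gu'=u$, and put mass $1/2$ on each point of $S$ and of $gS$.

By convexity, every $x$ pays at most $\frac12(\operatorname{dist}(x,S)+\operatorname{dist}(x,gS))$. Points near $tu$ pay strictly less, because they can use the two closest points of $gS$. The population cost of this fractional solution is therefore below $\min\Phi$. Replacing its $2k$ points by distinct nearby sample points gives $\limsup\mathrm{LP}<\min\Phi$ almost surely. Consistency finishes the proof. ∎

*Proof of Theorem 2.* Let $r=n^{-1/d}\ge n^{-1/2}$, and let $H_{ij}$ be the blocks of the Hessian. Since $d\ge2$, there are unit vectors $u,v$ with $u^TH_{12}v=0$. Put $q=\frac12(u^TH_{11}u+v^TH_{22}v)$.

We first control $\zeta=\Phi_n-\Phi$. The gradient of $\operatorname{dist}(x,c')$ with respect to $c'$ is a bounded semialgebraic function of $x$. So $\zeta$ is $O_P(n^{-1/2})$-Lipschitz. If $|c'-c|=O(r)$, the gradients at $c$ and $c'$ differ by $O(r^{1/(d+1)})$ in $L^1(\mu)$. Indeed, the Voronoi cells change by volume $O(rM^d)$ inside the ball of radius $M$, and the mass outside is $O(1/M)$. By (1), uniformly for $|c'-c|=O(r)$,
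$$\zeta(c')-\zeta(c)=\langle\nabla\zeta(c),c'-c\rangle+o_P(r^2).$$

Fix a small $\varepsilon>0$. By the central limit theorem, $|\nabla\zeta(c)|\le\varepsilon r$ holds with probability at least some $p>0$ for all large $n$. Choose $L$ such that $\zeta$ is $Lr$-Lipschitz except with probability $p/2$. Then choose a constant $K$ that is large compared to $L$.

Let $\mathcal E$ be the event that the balls $B(c_i,Kr)$ contain exactly $k+2$ sample points, one within $\varepsilon r$ of each of
$$c_1\pm ru,\quad c_2\pm rv,\quad c_3,\dots,c_k.$$
Its probability is bounded away from zero. A sample conditioned on $\mathcal E$ can be obtained from an unconditioned one by changing $O_P(1)$ points. This changes $\Phi_n$ by an $O_P(1/n)$-Lipschitz function. Hence, given $\mathcal E$, the bounds above hold with probability at least $p/3$, up to lower order terms. Assume that they hold.

Choosing one sample point from each ball gives four solutions. Each costs $\Phi_n(c)+(q+O(\varepsilon))r^2$, by the choice of $u$ and $v$. By consistency, an optimal solution $c'$ is close to $c$. If it is not one of the four, then $|c'-c|\ge Kr$. For a constant $\lambda>0$ we would then have
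$$\Phi_n(c')-\Phi_n(c)\ge\lambda|c'-c|^2-(L+1)r|c'-c|>(q+1)r^2,$$
which is impossible. Thus $\mathrm{OPT}\ge\Phi_n(c)+(q-O(\varepsilon))r^2$.

Now let $y$ be the average of the four solutions. After moving $x_0$ slightly within the bisector, we may assume that $\langle u,x_0-c_1\rangle\ne0$ and $\langle v,x_0-c_2\rangle\neq0$. Then there is $\kappa>0$, independent of $\varepsilon$, such that the following holds for every $x$ near $x_0$ with $\big||x-c_1|-|x-c_2|\big|\le\kappa r$. Among the two sample points near $c_1$, one has distance at most $|x-c_1|-\kappa r$ from $x$, and the other has distance at least $|x-c_1|+\kappa r$. The same is true for the two sample points near $c_2$.

Under $y$, such a point $x$ uses the two closer candidates. It saves at least $\kappa r/2$ compared to its average cost in the four solutions. With probability $1-o(1)$ these points form an $\Omega(r)$ fraction of $X$, and by convexity no other point loses. Hence $\mathrm{LP}\le\Phi_n(c)+(q+O(\varepsilon)-\kappa')r^2$, with $\kappa'>0$ independent of $\varepsilon$. For small $\varepsilon$ this is less than $\mathrm{OPT}$. ∎

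## 3 Analysis of the Relaxation on the Disk

In this section $k=2$ and $\mu$ is uniform on the unit disk. We assume that $n$ is large and that (1) holds. The letters $c$ and $C$ denote positive constants that may change from line to line. A *pair* consists of two points of the disk, and a *sample pair* of two points of $X$. Let $\Phi^*$ be the minimum of $\Phi_n$ over all pairs.

We use the scales
$$\delta=n^{-7/13},\qquad w=n^{-5/13},\qquad \tau=n^{1/10000}.$$
They satisfy $n^2w\delta^3=1$ and $n^{-1/2}w^{3/2}=\delta^2$. For an angle $\theta$, let $e(\theta)$ be its unit vector, $\|\theta\|=\operatorname{dist}(\theta,\pi\mathbb Z)$, and $\langle\theta\rangle=\|\theta\|+w$.

For a function $\beta:X\to\mathbb R$, define the *price* of a point $p$ as
$$V_\beta(p)=P_n\big[\beta/2-(\beta-|x-p|)_+\big]=\tfrac12P_n\big[\,|x-p|-\big|\beta-|x-p|\big|\,\big].$$
Changing $\beta$ by $u$ changes every price by at most $\frac12P_n|u|$. Changes with disjoint supports have additive effects. Let $J_{ab}(x)$ be the closed interval between $|x-a|$ and $|x-b|$. The second expression for the price gives
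$$V_\beta(a)+V_\beta(b)=\Phi_n(a,b)-P_n\operatorname{dist}(\beta,J_{ab}).\tag{2}$$

**Lemma 4.** *Let $S$ be an optimal sample pair and $\gamma\ge0$. Suppose that $V_\beta\ge\mathrm{OPT}/2-\gamma$ on $S$ and $V_\beta>\mathrm{OPT}/2+4\gamma$ on $X\setminus S$. Then $S$ is the unique optimal solution of the relaxation.*

*Proof.* By (2), $P_n\operatorname{dist}(\beta,J_S)\le2\gamma$. Move each $\beta(x)$ to the closest point of $J_S(x)$. This changes prices by at most $\gamma$. Now the two prices in $S$ sum to $\mathrm{OPT}$, and each is at most $\mathrm{OPT}/2+2\gamma$. So they are smaller than all other prices in $X$.

Every feasible solution satisfies $\sum_pz_{xp}|x-p|\ge\beta(x)-\sum_py_p(\beta(x)-|x-p|)_+$. As $\sum_py_p=2$, it costs at least $\sum_py_pV_\beta(p)$. Since $0\le y\le1$, this is at least $\mathrm{OPT}$, with equality only for $y=\mathbf 1_S$. Almost surely there are no ties between distances, so $y$ determines $z$. ∎

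Our starting point for $\beta$ comes from the population problem. The following lemma is proved further below.

**Lemma 5.** *There is $R\in(0.439,0.44)$ with the following property. For $\alpha_0(x)=\sqrt{|x|^2+R^2}$, the function*
$$v(r)=\mu\big[\alpha_0/2-(\alpha_0-|x-re(0)|)_+\big]$$
*has its unique minimum on $[0,1]$ at $R$, and $v''(R)>0$.*

We call the pairs $\pm Re(\theta)$ *ideal*. A *frame* is a circle with center $o$ close to $0$ and radius $R'$ close to $R$, together with a direction from which angles are measured. In a frame, we write the points to be served as $x=o+se(\varphi)$ and potential centers as $p=o+(R'+\rho_p)e(\theta_p)$. We put $\alpha(x)=\sqrt{s^2+R'^2}$. If $\rho_p=0$, then
$$|x-p|-\alpha(x)=-\frac{2R's\cos(\varphi-\theta_p)}{|x-p|+\alpha(x)}.\tag{3}$$
The denominator lies between two positive constants. For general $p$, the left side differs from its value at $\rho_p=0$ by at most $|\rho_p|$. In particular, $\alpha(x)\in J_{ab}(x)$ for all $x$ whenever $a$ and $b$ are antipodal points of the circle.

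For a pair $(a,b)$, let $\chi\in[-\pi,\pi]$ be congruent to $\theta_b-\theta_a-\pi$ modulo $2\pi$. Its *defect* is $t=|\rho_a|+|\rho_b|+|\chi|$.

**Lemma 6.** *(a) The function $\operatorname{dist}(\alpha,J_{ab})$ is $O(t)$ and vanishes outside a strip of width $O(t)$ through $o$.*

*(b) If $|\chi|\ge C(|\rho_a|+|\rho_b|)$, it is at least $c|\chi|$ on a sector of angle $|\chi|/2$, for $1/4\le s\le1/2$.*

*Proof.* The pair is within $O(t)$ of the antipodal pair with angle $\theta_a$, so (a) follows from (3). The angles $\varphi$ for which both $\cos(\varphi-\theta_a)$ and $\cos(\varphi-\theta_b)$ are negative form an arc of length $|\chi|$. On its middle half, both are at most $-\sin(|\chi|/4)$. Now (3) gives (b). ∎

Apply (2) with $\mu$ in place of $P_n$, in the frame $o=0$, $R'=R$. By Lemmas 5 and 6, ideal pairs have population cost $2v(R)$, and $\Phi(a,b)\ge2v(R)+ct^2$ for all pairs. By (1), $\Phi_n-\Phi$ is $O(h)$-Lipschitz. Comparing a pair with the closest ideal pair, we obtain:
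$$\text{every pair with }\Phi_n\le\Phi^*+h^2\text{ is within }O(h)\text{ of an ideal pair.}\tag{4}$$

Fix a pair $(a^*,b^*)$ of cost $\Phi^*$. From now on we use the frame that has this pair as a diameter, with $\theta_{a^*}=0$. By (4), $|o|+|R'-R|\lesssim h$. Write $V=V_\alpha$, and let $V_0(\theta)$ be the price of the point of the circle with angle $\theta$. By (2), $V_0(\theta)+V_0(\theta+\pi)\ge\Phi^*$, with equality for $\theta=0$.

**Lemma 7.** *For all points $p$ and all pairs $(a,b)$,*
$$|V_0'(\theta)|\lesssim h\langle\theta\rangle^{1/2}\quad\text{almost everywhere},\tag{5}$$
$$c\rho_p^2-Ch^2\langle\theta_p\rangle\le V(p)-V_0(\theta_p)\le C\rho_p^2+Ch^2\langle\theta_p\rangle,\tag{6}$$
$$ct^2-Ch^2\langle\theta_a\rangle\le\Phi_n(a,b)-\Phi^*\le Ct^2+Ch\langle\theta_a\rangle^{3/2}.\tag{7}$$

*Proof.* First let $|\rho_p|\le\rho_0$ for a small constant $\rho_0$. The set $H_p=\{x:|x-p|<\alpha(x)\}$ is a half-plane. The gradient of $V$ is $P_n[\mathbf 1_{H_p}(p-x)/|p-x|]$. We use this formula as the definition of $\nabla V$ at points where $V$ is not differentiable.

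Let $\bar V$ be the version of $V$ with $\mu$ in place of $P_n$. By the divergence theorem, $\nabla\bar V(p)$ is an integral of $|x-p|$ along the boundary of the part of the disk in $H_p$. This boundary stays away from $p$, so $\nabla\bar V$ is smooth in $(o,R',\theta_p,\rho_p)$. For $(o,R',\rho_p)=(0,R,0)$ it vanishes for every $\theta_p$, and the second radial derivative of $\bar V$ is $v''(R)$. Consequently, $\nabla\bar V$ is $O(h)$-Lipschitz along our circle, and the second radial derivative of $\bar V$ lies between two positive constants.

The integrands at $p$ and $p'$ differ by $O(|p-p'|)$ in $L^1(\mu)$. So by (1), the noise $\nabla V-\nabla\bar V$ changes by $O(h|p-p'|^{1/2}+h^2)$ between $p$ and $p'$.

The point $a^*$ minimizes the sum of distances to the sample points in its Voronoi cell $H_{a^*}$. Hence $|\nabla V(a^*)|\le1/n$, and the same holds for $b^*$. It follows that $|\nabla V|\lesssim h\langle\theta\rangle^{1/2}$ on the circle, which gives (5).

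Integrating radially, $V(p)-V_0(\theta_p)$ is a term of order $\rho_p^2$ plus an error of $O\big(h|\rho_p|(\langle\theta_p\rangle+|\rho_p|)^{1/2}\big)$. Young's inequality gives (6). For $|\rho_p|>\rho_0$, (6) follows from $V(p)=v(|p|)+O(h)$ and Lemma 5.

For (7) we use (2). By (5) and (6), $V(a)+V(b)$ equals $V_0(\theta_a)+V_0(\theta_a+\pi)$ plus a term of order $\rho_a^2+\rho_b^2$, up to an error of
$$O\big(h|\chi|(\langle\theta_a\rangle+|\chi|)^{1/2}+h^2(\langle\theta_a\rangle+|\chi|)\big).$$
By (5), $V_0(\theta_a)+V_0(\theta_a+\pi)-\Phi^*$ lies between $0$ and $Ch\langle\theta_a\rangle^{3/2}$. By Lemma 6 and (1), $P_n\operatorname{dist}(\alpha,J_{ab})$ is $O(t^2+h^4)$, and it is at least $c\chi^2$ if $|\chi|\ge C(|\rho_a|+|\rho_b|+h^2)$. Young's inequality again finishes the proof. ∎

The *direction* of a pair is the angle of the line through its points, modulo $\pi$. For small $t$ it equals $\theta_a+O(t)$. Let $\mathcal T$ be the set of pairs within distance $n^{-4/9}$ of an ideal pair. The next lemma, whose proof is also deferred, says that the sampling noise singles out a direction.

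**Lemma 8.** *Let $\mathcal P$ be either $\mathcal T$ or the set of sample pairs in $\mathcal T$. With probability $1-o(1)$ the following holds. If $S$ minimizes $\Phi_n$ over $\mathcal P$ and the direction of $S'\in\mathcal P$ differs from that of $S$ by $\Delta\ge n^{-2/5}$, then*
$$\Phi_n(S')\ge\Phi_n(S)+\tau^{-1}n^{-1/2}\Delta^{3/2}.$$

We assume this conclusion for both choices of $\mathcal P$. Together with (4) and (7), it shows that
$$\Phi_n(a,b)\le\Phi^*+C\tau^2\delta^2\quad\text{implies}\quad\|\theta_a\|\lesssim\tau^2w\ \text{ and }\ t\lesssim\tau\delta.\tag{8}$$

Call a sample point $p$ *good* if $|\rho_p|\le\tau^2\delta$ and $\|\theta_p\|\le\tau^4w$. Put $\Lambda=\tau^{70}\delta$.

**Lemma 9.** *With probability $1-o(1)$ the following statements hold.*

*(a) $\mathrm{OPT}\le\Phi^*+C\tau^2\delta^2$.*

*(b) No three good points have their angles, modulo $\pi$, in an interval of length $2\tau\Lambda$.*

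*(c) All sample pairs except one cost at least $\mathrm{OPT}+\tau^{-16}\delta^2$.*

*Proof.* (a) Let $A_1$ be the set of points $a$ with $\Phi_n(a,x)<\mathrm{OPT}$ for some $x\in X$. If we add a fresh sample $a$ to $X$ and $a\in A_1$, then every optimal sample pair of the enlarged instance contains $a$. By exchangeability, $\mathbb E\mu(A_1)\le2/(n+1)$.

Let $A_2$ be the set of pairs $(a,b)$ with $a,b\notin A_1$ and $\Phi_n(a,b)<\mathrm{OPT}$. If two fresh samples form such a pair, they are the unique optimum of the enlarged instance. Hence $\mathbb E\mu^{\otimes2}(A_2)\le1/\binom{n+2}2$.

If (a) fails, then by (7) all pairs with $\|\theta_a\|\le w$ and $t\le\tau\delta$ cost less than $\mathrm{OPT}$. These pairs have measure at least $cw\tau^3\delta^3=c\tau^3n^{-2}$. If one point is fixed, its possible partners have measure $O(\tau^2\delta^2)\le1/n$. Therefore $\tau^3n^{-2}\lesssim\mu(A_1)/n+\mu^{\otimes2}(A_2)$. By Markov's inequality this has probability $O(\tau^{-3})$.

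For (b) and (c) we need that the frame is stable. Delete at most four points from $X$, and let $S'$ minimize the cost of the remaining set $X'$ over all pairs. Then
$$\Phi_n(S')-\Phi^*\lesssim\operatorname{dist}(S',\{a^*,b^*\})/n,$$
where the distance is between unordered pairs. By (4), this is $O((\Delta+h)/n)$, where $\Delta$ is the difference of the directions. Lemma 8 forces $\Delta<n^{-2/5}\le w$, and then (7) shows that $S'$ has defect $O(h\sqrt w)\le\delta$.

So for points near the circle, the coordinates in the frames of $X$ and $X'$ agree up to $O(\delta)$, apart from a common rotation by an angle $\theta$ with $\|\theta\|\lesssim w$. A configuration of three or four sample points in the frame of $X$ thus yields the same configuration, with larger constants, in the frame of the other points. The latter frame is independent of these three or four points, so we can use a union bound.

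(b) The failure probability is at most
$$o(1)+Cn^3(\tau^4w\cdot\tau^2\delta)(\tau\Lambda\cdot\tau^2\delta)^2=o(1)+C\tau^{152}n^{-1/13}=o(1).$$

(c) Suppose that an optimal sample pair and another sample pair both cost less than $\mathrm{OPT}+\tau^{-16}\delta^2$. By (a), (4) and (8), both lie in $\mathcal T$, consist of good points and have defect $O(\tau\delta)$. By (b) they are disjoint. By Lemma 8 their directions differ by less than $\tau^{-10}w$. The probability that two such pairs exist is at most
$$o(1)+Cn^4(\tau^2w\cdot\tau^3\delta^3)(\tau^{-10}w\cdot\tau^3\delta^3)=o(1)+C\tau^{-2}.\qquad∎$$

Next we develop a way to adjust prices. Call a function $B$ *antiperiodic* if $B(\theta+\pi)=-B(\theta)$. For $u:X\to\mathbb R$, define the antiperiodic function
$$Tu(\theta)=-\tfrac12P_n\big[u\operatorname{sgn}\cos(\varphi-\theta)\big].$$
For every point $z$ we have
$$|V_{\alpha+u}(z)-V(z)-Tu(\theta_z)|\le P_n\big[\,|u|\,\mathbf 1\{s|\cos(\varphi-\theta_z)|\le C(|\rho_z|+|u|)\}\big].\tag{9}$$
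Indeed, put $f=|x-z|-\alpha$. Then $V_{\alpha+u}(z)-V(z)=\frac12P_n[|f|-|f-u|]$. Outside the indicated set, (3) shows that both $f$ and $f-u$ have the sign of $-\cos(\varphi-\theta_z)$.

We measure errors by
$$N(z)=\rho_z^2+n^{-1/2}\langle\theta_z\rangle^{3/2}\ge\delta^2.$$
Note that $h^2(\langle\theta_z\rangle+|\rho_z|)\lesssim n^{-1/4}N(z)$, and that $N(z)\lesssim\tau^6\delta^2$ for good $z$. Put $r_0=\tau^{-21}$.

**Lemma 10.** *Let $B$ be antiperiodic and Lipschitz, with $|B'(\theta)|\lesssim h\langle\theta\rangle^{1/2}+\tau^{-67}\delta$. Then there is a function $u$ supported on $\{s<r_0\}$ such that for all $z$,*
$$|V_{\alpha+u}(z)-V(z)-B(\theta_z)|\lesssim\tau^{-25}N(z).$$

*Proof.* Let $m=\lceil n^{3/4}\rceil$ and $\theta_j=j\pi/m$. For $0\le j<m$, consider the cell
$$\{r_0/2\le s<r_0,\ \ \theta_j<\varphi-\pi/2<\theta_{j+1}\}.$$
By (1), its $P_n$-measure has order $r_0^2/m$. Let $u$ be constant on this cell, with $P_n$-integral $B(\theta_j)-B(\theta_{j+1})$, and let $u=0$ outside the cells. Telescoping and $B(\pi)=-B(0)$ give $Tu(\theta_j)=B(\theta_j)$. Moreover,
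$$|u|\lesssim\tau^{42}\big(h\langle\varphi-\pi/2\rangle^{1/2}+\tau^{-67}\delta\big)\lesssim\tau^{42}h.$$

Points that contribute to the right side of (9) therefore satisfy $\|\varphi-\pi/2-\theta_z\|\lesssim\tau^{21}|\rho_z|+w$. For these points,
$$|u|\lesssim A:=\tau^{-25}\delta+\tau^{53}h(\langle\theta_z\rangle+|\rho_z|)^{1/2}.$$
They lie in a strip of width $O(|\rho_z|+A)$. By (1), the right side of (9) is $O(A|\rho_z|+A^2)$. Between grid points, $|Tu(\theta_z)-B(\theta_z)|\lesssim A/m\le A^2$. The total error is $O(\tau^{-25}\rho_z^2+\tau^{25}A^2)=O(\tau^{-25}N(z))$. ∎

*Proof of Theorem 3.* Assume the conclusions of Lemma 9, and let $S$ be the optimal sample pair. Put $L=\tau^3\delta^2$. We construct a function $\beta$ for Lemma 4 from three kinds of corrections.

*Balancing the circle.* Define
$$D(\theta)=\tfrac12\big(V_0(\theta)-V_0(\theta+\pi)\big),\qquad g(\theta)=\tfrac12\big(V_0(\theta)+V_0(\theta+\pi)-\Phi^*\big)\ge0,$$
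and let $W(z)=V(z)-D(\theta_z)$. By (6),
$$W(z)\ge\Phi^*/2+g(\theta_z)+c\rho_z^2-Cn^{-1/4}N(z).\tag{10}$$
By Lemma 8, $g(\theta)\ge\frac12\tau^{-1}n^{-1/2}\|\theta\|^{3/2}$ whenever $\|\theta\|\ge w$.

*Twins.* Call two good points *twins* if their pair has $|\chi|\le\Lambda$. By Lemma 9(b), if $p,q$ are twins, then every other good point $z$ has $\|\theta_z-\theta_p\|>\tau\Lambda$. By (8), the points of $S$ are twins.

For twins $p,q$, let $\bar u$ be the change that moves $\alpha(x)$ to the closest point of $J_{pq}(x)$ if $s\ge r_0$, and let $\bar u=0$ if $s<r_0$. Put
$$u_{pq}=\min\{1,L/P_n|\bar u|\}\cdot\bar u,\qquad Q_{pq}=V_{\alpha+u_{pq}}-V.$$
Then $|Q_{pq}|\le L/2$. Since $\tau^2\delta/r_0=o(\Lambda)$, (3) shows that $u_{pq}$ is supported on $\|\varphi-\pi/2-\theta_p\|\le2\Lambda$ and that $|u_{pq}|\lesssim s\Lambda$. In particular, different twin pairs give disjoint supports. By (9),
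$$Q_{pq}(z)=Tu_{pq}(\theta_z)\quad\text{unless}\quad\|\theta_z-\theta_p\|\lesssim\Lambda+|\rho_z|/r_0.\tag{11}$$

Let $M_{pq}=\min\{\Phi_n(p,q),\mathrm{OPT}+\delta^2\}$. We claim that
$$(W+Q_{pq})(p)+(W+Q_{pq})(q)\ge M_{pq}-C\tau^{-17}\delta^2.\tag{12}$$
By (5), $|D(\theta_p)+D(\theta_q)|\lesssim\Lambda h(\tau^4w)^{1/2}\le\tau^{-17}\delta^2$. By (2), $Q_{pq}(p)+Q_{pq}(q)=P_n|u_{pq}|$. There are two cases.

- If $P_n|u_{pq}|=L$, then (10) shows that the left side of (12) is at least $\Phi^*+L-\delta^2$. By Lemma 9(a), this exceeds $\mathrm{OPT}+\delta^2$.
- Otherwise $u_{pq}=\bar u$ and $P_n|\bar u|<L$. Then Lemma 6(b) and (1) force $t\lesssim\tau^2\delta$. Only points with $s<r_0$ contribute to $P_n\operatorname{dist}(\alpha+\bar u,J_{pq})$. By Lemma 6(a) and (1), they contribute $O(r_0\tau^4\delta^2)=O(\tau^{-17}\delta^2)$. Now (2) gives (12).

Each of the two summands in (12) is at least $\Phi^*/2-L/2-\delta^2$, and $M_{pq}\le\Phi^*+C\tau^2\delta^2$. Hence there is a number $\kappa$ with $|\kappa|\le L$ such that
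$$(W+Q_{pq})(p)+\kappa\quad\text{and}\quad(W+Q_{pq})(q)-\kappa\quad\text{are both at least}\quad M_{pq}/2-C\tau^{-17}\delta^2.\tag{13}$$
Let $B_{pq}$ be the antiperiodic function that equals $\kappa$ for $|\theta-\theta_p|\le\Lambda$, equals $-Tu_{pq}$ for $\|\theta-\theta_p\|\ge3\Lambda$, and is linear in between. The function $Tu_{pq}$ is bounded by $L/2$ and locally constant for $\|\theta-\theta_p\|>2\Lambda$. So $B_{pq}$ has slope $O(L/\Lambda)$, and its slope is zero for $\|\theta-\theta_p\|>3\Lambda$.

*Good points without a twin.* For such a point $p$, let $B_p$ be the antiperiodic extension of the tent $L(1-|\theta-\theta_p|/\Lambda)_+$. If $z$ is good, then $B_p(\theta_z)\ge0$, since otherwise $z$ would be a twin of $p$. If $z$ has a twin, then $B_p(\theta_z)=0$. By Lemma 9(b), at most two tents are nonzero at any angle.

*The certificate.* Since $L/\Lambda=\tau^{-67}\delta$, Lemma 10 applies to $B=-D+\sum B_p+\sum B_{pq}$ and gives a function $u$. Let $\beta=\alpha+u+\sum u_{pq}$. The supports of the corrections are disjoint, so
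$$V_\beta(z)=W(z)+\sum_pB_p(\theta_z)+\sum_{pq}\big[Q_{pq}(z)+B_{pq}(\theta_z)\big]+O(\tau^{-25}N(z)).$$
Each bracket is $O(L)$. By (11), it vanishes unless $\|\theta_z-\theta_p\|\lesssim\Lambda+|\rho_z|/r_0$. In particular, it vanishes at every good point other than $p$ and $q$. We now check the three kinds of sample points.

- *$z$ is not good.* Twin pairs are $\tau\Lambda$ apart, so the two sums are $O(L+\delta|\rho_z|)$. The quantity $g(\theta_z)+c\rho_z^2$ is at least a constant times both $\tau^4\delta^2$ and $\tau^{-1}N(z)$. It therefore dominates all error terms. By (10), $V_\beta(z)\ge\Phi^*/2+c\tau^4\delta^2\ge\mathrm{OPT}/2+\delta^2$.
- *$z$ is good and has no twin.* Its own tent gives $V_\beta(z)\ge\Phi^*/2+L-\delta^2\ge\mathrm{OPT}/2+\delta^2$.
- *$z$ belongs to a twin pair $p,q$.* By (13), $V_\beta(z)\ge M_{pq}/2-C\tau^{-17}\delta^2$. Here $M_{pq}=\mathrm{OPT}$ for the pair $S$, and $M_{pq}\ge\mathrm{OPT}+\tau^{-16}\delta^2$ for all other twins by Lemma 9(c).

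Thus Lemma 4 applies with $\gamma=C\tau^{-17}\delta^2$. ∎

It remains to prove Lemmas 8 and 5. For the first, we rotate sample points one at a time and show that a near tie between two directions cannot last long.

*Proof of Lemma 8.* Fix $\sigma=\pi/2^j$ with $n^{-2/5}/12\le\sigma\le\pi/12$, and a direction $\gamma$ that is a multiple of $\sigma$. Call a pair in $\mathcal P$ *near* if its direction is within $\sigma$ of $\gamma$, and *far* if its direction is at distance at least $5\sigma$ from $\gamma$. Let $Z_\gamma$ be the minimum of $\Phi_n$ over far pairs minus the minimum over near pairs. Put $Z_\gamma=-\infty$ if either family is empty, and let $\varepsilon=\tau^{-1}n^{-1/2}(12\sigma)^{3/2}$.

If the lemma fails, choose $\sigma$ with $6\sigma\le\Delta<12\sigma$ and choose $\gamma$ closest to the direction of $S$. Then $0\le Z_\gamma\le\varepsilon$. We will show that
$$\Pr[0\le Z_\gamma\le\varepsilon]\lesssim\frac{\log n}\tau\Pr[Z_\gamma>0]+n^{-3}.\tag{14}$$
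If $Z_\gamma>0$, then every minimizer has direction within $5\sigma$ of $\gamma$. This can happen for at most $11$ values of $\gamma$. Summing (14) over $\gamma$ and over the $O(\log n)$ values of $\sigma$ therefore proves the lemma.

Let $U$ be the set of points of the disk with $|x|\ge1/2$ and polar angle within $\sigma$ of $\gamma$. Let $U'$ be its rotation by a right angle. Condition on all sample points outside $U\cup U'$, and on each point inside up to this rotation. Then $m$ points remain that lie in $U$ or $U'$ independently with probability $1/2$ each. Except with probability $n^{-3}$, the number $m$ has order $n\sigma$. Since $R<0.44$, the conditioning determines $\mathcal P$. We may assume that both families are nonempty.

Put $F(\psi)=\sqrt{|x|^2+R^2-2|x|R\cos\psi}$. Moving one point from $U'$ to its position $x\in U$ changes the total cost $n\Phi_n$ of a pair in $\mathcal T$ by
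$$F(\psi)-F(\pi/2-\psi)+O(n^{-4/9}).$$
Here $\psi\in[0,\pi/2]$ is the angle between the direction of the pair and the line through $0$ and $x$. Since $F'(\psi)\ge c\sin\psi$, the main term has derivative at least $c$. Near pairs have $\psi\le2\sigma$ and far pairs have $\psi\ge4\sigma$. So every such move increases $Z_\gamma$ by at least $c\sigma/n$. In particular, some number $q\lesssim\sqrt m/\tau$ of moves increases it by more than $\varepsilon$.

Move the $m$ points from $U'$ to $U$ in uniformly random order, and let $a_i$ be the probability that $Z_\gamma>0$ after $i$ moves. If $0\le Z_\gamma\le\varepsilon$ after $i$ moves, then $Z_\gamma\le0$ after $i-q$ moves and $Z_\gamma>0$ after $i+q$ moves. This event therefore has probability at most $a_{i+q}-a_{i-q}$.

Average over $i$ with the weights $b_i=\binom mi2^{-m}$. Indices with $|i-m/2|>\frac12\sqrt m\log n$ have total weight at most $n^{-3}$. For $|i-m/2|\le\sqrt m\log n$ we have $b_i=(1+O(\log n/\tau))\,b_{i\pm q}$. Shifting the indices by $\pm q$ and using $\sum_ib_ia_i=\Pr[Z_\gamma>0]$ gives (14) under the conditioning. Taking expectations finishes the proof. ∎

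*Proof of Lemma 5.* Write $d_r(x)=|x-re(0)|$ and $d_r(\varphi)=\sqrt{1+r^2-2r\cos\varphi}$. For $-1\le\xi<r$, integrate over the cap $\{x_1>\xi\}$ of the disk and use the divergence theorem to get
$$G(r,\xi):=\frac12\int_{x_1>\xi}\frac{x_1-r}{d_r(x)}\,dx=\int_0^{\arccos\xi}d_r(\varphi)\cos\varphi\,d\varphi-\int_0^{\sqrt{1-\xi^2}}\sqrt{(r-\xi)^2+y^2}\,dy.$$
The function $G$ is strictly decreasing in $r$. Its derivatives are $\partial_\xi G=B$ and $\partial_rG=-A-B$, where
$$A=\int_0^{\arccos\xi}\frac{\cos\varphi-r}{d_r(\varphi)}\cos\varphi\,d\varphi,\qquad B=(r-\xi)\operatorname{arsinh}\frac{\sqrt{1-\xi^2}}{r-\xi}.$$

The quotient in $A$ equals $((1-r^2)/d_r-d_r)/(2r)$, which is convex in $\cos\varphi$. For $\varphi>\pi/2$ the integrand is positive. Jensen's inequality with the weight $\cos\varphi$ therefore gives $A>0$ whenever $r<\pi/4$, and
$$A\ge\psi(r):=\frac{\pi/4-r}{\sqrt{1+r^2-\pi r/2}}\qquad\text{for }\xi\le0.$$
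The function $\psi$ is decreasing and concave on $[0,\pi/4]$, with $\psi(0.2)>0.687$ and $\psi(0.44)>0.487$.

We need three numerical values:
$$I_0=\int_0^{\pi/2}d_{0.44}(\varphi)\,d\varphi,\qquad I_1=\int_0^{\pi/2}d_{0.44}(\varphi)\cos\varphi\,d\varphi,\qquad I_2=\int_0^1\sqrt{0.44^2+y^2}\,dy.$$
The last one is elementary, and $I_2=0.69720\ldots$. For the others, expand $\sqrt{1.1936-0.88\cos\varphi}$ in a binomial series and integrate termwise. Twenty terms leave a remainder below $3\cdot10^{-5}$ and give $|I_0-1.2219|<10^{-4}$ and $|I_1-0.6969|<10^{-4}$.

Define $R$ by $G(R,0)=0$. Since $-0.00045<G(0.44,0)=I_1-I_2<0$ and $-\partial_rG>0.48$, we have $0.439<R<0.44$.

The inequality $d_r(x)<\alpha_0(x)$ is equivalent to $x_1>\xi(r):=(r^2-R^2)/(2r)$. Hence $v$ is continuously differentiable, with
$$v'(r)=-\tfrac2\pi\,G\big(r,\max\{-1,\xi(r)\}\big).$$
As $\xi(R)=0$ and $\xi'(R)=1$, we obtain $v'(R)=0$ and $v''(R)=\frac2\pi A>0$. We now exclude all other minima.

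*The range $r>R$.* Here $\xi=\xi(r)>0$ and $r\ge\xi+R$, so it suffices to show $G(\xi+R,\xi)<0$. For $\xi\le1-2R$, this holds because the derivative in $\xi$ is $-A<0$. For larger $\xi$, every horizontal chord of the cap has its midpoint to the left of $\xi+R$, so its contribution is negative. Thus $v'(r)>0$.

*The range $0.18\le r<R$.* Follow the segment from $(R,0)$ to $(r,r-R)$, on which $G$ gains the integral of $A$. Then decrease $\xi$ by $(R-r)^2/(2r)$ to reach $\xi(r)$. On this second segment $r-\xi<0.63$, so $B<0.79$. Hence
$$G(r,\xi(r))\ge(R-r)\Big(\frac{\psi(r)+\psi(R)}2-0.79\,\frac{R-r}{2r}\Big).$$
The parenthesis exceeds $0.487-0.474$ for $r\ge0.2$, and it exceeds $0.587-0.571$ for $0.18\le r\le0.2$. Thus $v'(r)<0$.

*The range $0<r\le0.18$.* Write $v(r)-v(0)=M(r)-H(r)$, where $M(r)=\mu[d_r-d_0]$ and $H(r)=\mu(d_r-\alpha_0)_+$. The function $H$ is convex, and it vanishes for $r\le0.092$, where $\xi(r)\le-1$. Integration by parts gives
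$$M'(r)=\frac{2r}\pi\int_0^\pi\frac{\sin^2\varphi}{d_r(\varphi)}\,d\varphi.$$
Under the probability density $\frac2\pi\sin^2\varphi$, the means of $d_r^2$ and $d_r^{-2}$ are $1+r^2$ and $1$. So $r/\sqrt{1+r^2}\le M'(r)\le r$, and $M(r)\ge0.496r^2$. At a critical point of $v$ we have $H'=M'$, and therefore
$$H(r)\le(r-0.092)_+H'(r)\le0.489r^2.$$
Thus $v(r)\ge v(0)$ at every critical point in this range.

*The point $r=0$.* We have $2v(0)=4/3-\mu\alpha_0$ and $\mu\alpha_0=\frac23\big((1+R^2)^{3/2}-R^3\big)<0.8126$. By (2), $2v(R)$ is the population cost of an ideal pair. Since $G(R,0)=0$, this is at most the cost of the pair $\pm0.44\,e(0)$. Using $\operatorname{div}(|x-p|(x-p))=3|x-p|$, that cost equals
$$\frac4{3\pi}\big(I_0+0.44(I_2-I_1)\big)<0.5188.$$
As $0.8126+0.5188<4/3$, we get $v(R)<v(0)$. ∎

### 3.1 Applications

**Gaussian mixtures.** For fixed $d,k\ge2$, Theorem 2 applies to the uniform mixture of $k$ standard Gaussians once their means are sufficiently far apart. So no fixed separation makes the relaxation tight with high probability, in contrast to the results for disjoint balls.

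To check the hypotheses, note that $\min\Phi=O(1)$. So every minimizer has one center within distance $O(1)$ of each mean. On this convex region, differentiate
$$\nabla_{c_i}\Phi=\int_{\text{cell}_i}\frac{c_i-x}{|c_i-x|}\,d\mu.$$
The integrals over the cells contribute a block diagonal matrix whose eigenvalues are bounded away from zero. The moving facets contribute integrals of the density times $O(|x-c_i|/|c_i-c_j|)$. By Gaussian decay, these tend to zero as the separation grows. Hence $\Phi$ is strongly convex on the region, which gives the first hypothesis. The second holds because the density is continuous and positive.

**Perturbing the disk.** Let $\mu$ be uniform on the unit disk, and let $\nu$ be uniform on two disks of radius $0.01$ around $\pm Re(0)$. This pair minimizes the population cost for $\mu$, which is smooth near it. It is also the unique minimizer for $\nu$, with positive definite Hessian. Hence Theorem 2 applies to $(1-\varepsilon)\mu+\varepsilon\nu$ for every $\varepsilon\in(0,1)$. Adding an arbitrarily small amount of cluster structure to the disk thus destroys the conclusion of Theorem 3.

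## 4 Conclusions and Open Problems

The $k$-median relaxation can be tight with high probability on points without clusters, but this is not a general property of isotropic distributions or of mixtures. Our results are asymptotic. The error probability in Theorem 3 decreases very slowly, and the failure probability in Theorem 2 may be small. So neither theorem predicts the frequencies seen in experiments of moderate size.

We have not classified all rotation-invariant distributions. Our positive result is for $k=2$, and Theorem 1 leaves open the plane as well as $k\in\{2,3\}$. It would be interesting to know for which $k$ the relaxation is tight on the disk, and whether the probability of tightness converges in the setting of Theorem 2.
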